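\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\inte}{\int_{\mathbb{R}^2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A Short Proof of the Nonexistence of Vortices for Slowly Rotating Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a two-dimensional Bose-Einstein condensate with interaction strength $a>-a^*$ in a radial trap rotating at velocity $\Omega$. Guo, Luo and Peng proved that for all $a\ge0$ and almost all $a\in(-a^*,0)$, the ground state at small $\Omega$ is unique and positive up to a constant phase. We replace their inductive symmetry method by a single test of the Euler-Lagrange equation against the non-radial part of the minimizer. No decay estimate and no inversion of the linearized operator is needed. The argument excludes vortices for every $a>-a^*$ and gives uniqueness outside a countable set of negative $a$. We also include a short proof of their existence criterion at the critical velocity.
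\end{abstract}

\section{Introduction}

A Bose-Einstein condensate responds to fast rotation of its trap by forming quantized vortices, whereas slow rotation of a radial trap is expected to leave it at rest, see \cite{A}. In two dimensions these phenomena are modeled by the Gross-Pitaevskii (GP) energy
\begin{equation}\label{F}
F_{\Omega,a}(u):=\inte\Big(|\nabla u|^2+V(x)|u|^2+\frac a2|u|^4\Big)dx-\Omega\inte x^\perp\cdot\im(\bar u\nabla u)\,dx
\end{equation}
on the space $\h:=\{u\in H^1(\R^2,\C):\inte V|u|^2dx<\infty\}$, where $x^\perp=(-x_2,x_1)$. The trap $V$ rotates at velocity $\Omega\ge0$, and the interaction is repulsive for $a>0$ and attractive for $a<0$. The {\bf ground states} are the minimizers of
\begin{equation}\label{e}
e(\Omega,a):=\inf\big\{F_{\Omega,a}(u):\ u\in\h,\ \|u\|_2=1\big\},
\end{equation}
and we write $e(a):=e(0,a)$ for the problem without rotation.

Two thresholds govern \eqref{e}. The first is $a^*:=\|w\|_2^2$, where $w$ is the positive, radial, exponentially decaying solution of $-\Delta w+w=w^3$ in $\R^2$. It enters through the Gagliardo-Nirenberg inequality \cite{W83}
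\begin{equation}\label{GN}
\|u\|_4^4\le\frac2{a^*}\big\|\nabla|u|\big\|_2^2\,\|u\|_2^2,\qquad |u|\in H^1(\R^2),
\end{equation}
which is an equality for $u=w$. The second is
$\Omega^*:=\sup\{\Omega>0:V(x)-\frac{\Omega^2}4|x|^2\to\infty\text{ as }|x|\to\infty\}$.
For traps growing at least quadratically, it is known \cite{GLY,LNR,S} that there is no minimizer when $\Omega>\Omega^*$, and that for $\Omega<\Omega^*$ minimizers exist exactly when $a>-a^*$.

Guo, Luo and Peng \cite{GLP} studied the two ends of the interval $[0,\Omega^*]$. They gave existence criteria at $\Omega=\Omega^*$, and they proved uniqueness and the absence of vortices as $\Omega\searrow0$. Our main purpose is to give a simple proof of the latter theorem.

\subsection{Main results}

We begin with the critical velocity, for traps of the form
\begin{equation}\label{W}
V(x)=A|x|^2+W(x),\qquad A>0,\quad W\in C(\R^2),\quad W(x)=o(|x|^2)\ \text{ as }|x|\to\infty .
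\end{equation}
Here $\Omega^*=2\sqrt A$, and the following statement is \cite[Theorem 1.1]{GLP}.

\begin{thm}\label{thm1}
Let $V$ satisfy \eqref{W}.
\begin{enumerate}
\item[\rm(i)] If $W(x)\to+\infty$ as $|x|\to\infty$, then $e(\Omega^*,a)$ is attained exactly when $a>-a^*$.
\item[\rm(ii)] If $W$ is constant, then $e(\Omega^*,a)$ is attained exactly when $-a^*<a\le0$.
\end{enumerate}
\end{thm}

For $a>0$ in (ii), we use monomials as trial functions in place of the vortex lattices of \cite{GLP}. For $a<0$ in (ii), a short compactness argument was already given by Dinh \cite{Di}. We follow it, and add a check that the minimizer belongs to $\h$. The supplementary results of \cite{GLP} on bounded nonconstant $W$ are not treated here.

We now turn to the main theorem, which concerns traps satisfying
\begin{enumerate}
\item[$(V)$] $V(x)=V(|x|)\in C^1(\R^2)$, \ $V'(r)\ge0$, \ and \ $\liminf_{|x|\to\infty}V(x)/|x|^2>0$.
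\end{enumerate}

\begin{thm}\label{thm2}
Let $V$ satisfy $(V)$. For every $a>-a^*$ there is $\delta=\delta(a)>0$ such that the following holds for $0\le\Omega<\delta$.
\begin{enumerate}
\item[\rm(i)] The problems $e(\Omega,a)$ and $e(a)$ have the same nonempty set of minimizers. Up to a constant phase, each minimizer is radial and strictly positive, and so it has no vortices.
\item[\rm(ii)] The minimizer is unique up to a constant phase for every $a\ge0$, and for all but countably many $a\in(-a^*,0)$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.4]{GLP}, where both conclusions are obtained for $a\ge0$ and almost every $a\in(-a^*,0)$, assuming in addition that $V\in C^{1,\alpha}$ and that $V$ and $\nabla V$ grow at most polynomially. As in \cite{GLP}, the condition $V'\ge0$ is used only when $a<0$.

For repulsive interactions, the absence of vortices at small $\Omega$ goes back to Seiringer \cite[Section 5]{S}; see \cite{AJR} for the Thomas-Fermi regime. Those arguments depend on the sign of the quartic term. For a focusing equation with a weak magnetic field and no trap, Bonheure, Nys and Van Schaftingen \cite{BNV} derive uniqueness from the nondegeneracy of the limit problem, and then symmetry from uniqueness. In the present setting, the only proof known to us that covers $a<0$ is that of \cite{GLP}, based on the inductive symmetry method of \cite{GLY}. It quotes the uniqueness for $e(a)$ from \cite{LSY,GWZZ} and the invertibility of the linearized operator from \cite{BO}. It then bounds the non-radial part of a minimizer by every power of a small parameter, carrying pointwise exponential estimates for a coupled system and its derivatives through an induction.

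Our proof of Theorem \ref{thm2} uses none of these ingredients. Let $Pu$ be the average of a minimizer $u$ over circles centered at the origin. We test the equation of $u$ with $v=u-Pu$. Radial terms drop out exactly, and we are left with an inequality that is quadratic in $v$. If $v\ne0$ along a sequence $\Omega_n\to0$, we may therefore normalize $v$ and pass to the limit. This contradicts the positivity of the linearized form on functions with zero circular means. That positivity follows from one integration by parts, and the harder question of radial nondegeneracy never arises.

Part (ii) is then a statement about $e(a)$ alone. It could be quoted from \cite{LSY,GWZZ} for the range of $a$ covered in \cite{GLP}, but a direct proof is short. We take from \cite{GWZZ} the fact that all minimizers share one Lagrange multiplier wherever $e'(a)$ exists. In place of the ODE uniqueness theorem used there, we show that two distinct positive minimizers would cross exactly once, and that this is incompatible with their equal masses.

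The individual devices are classical. Testing against the deviation from a mean is used for Neumann problems in \cite{NT}, and the radial derivative of a ground state controls the nonzero angular modes in \cite{W85}. Symmetry by polarization comes from \cite{BS,BWW}. Counting sign changes by the Morse index, followed by an orthogonality argument, is familiar for linearized equations, see \cite{FL} and the recent works \cite{Bai,SZ}; we apply it to the difference of two minimizers. We also note that, by Bai \cite{Bai}, $e(a)$ has no exceptional values of $a$ when $V=|x|^2+\varepsilon|x|^4$, $\varepsilon\ge0$.

Section 2 proves Theorem \ref{thm1} and is independent of the rest of the paper. Section 3 treats the limit $\Omega\searrow0$ and the minimizers of $e(a)$. Theorem \ref{thm2} is proved in Section 4.

\section{Existence of minimizers at the critical velocity}

In this section $V$ is as in Theorem \ref{thm1}. After a dilation and the addition of a constant, we have $A=1$, $\Omega^*=2$ and $\min W=0$. Put $D:=\nabla-ix^\perp$. Then $F_{2,a}$ extends to
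\[
F(u):=\|Du\|_2^2+\inte W|u|^2dx+\frac a2\|u\|_4^4
\quad\text{on}\quad X:=\big\{u\in L^2:\ Du\in L^2,\ \sqrt W u\in L^2\big\},
\]
and $\h=\{u\in X:|x|u\in L^2\}$. For $u\in X$ we have
\begin{equation}\label{dia}
\big|\nabla|u|\big|\le|Du|\ \text{ a.e.},\qquad \|Du\|_2^2=2\|u\|_2^2+\|(D_1+iD_2)u\|_2^2 .
\end{equation}
The first is the diamagnetic inequality, and the second follows from $[D_1,D_2]=-2i$ and the density of $C_c^\infty$, see \cite[Theorems 7.21 and 7.22]{LL}. The magnetic translations $T_yu(x):=e^{iy^\perp\cdot x}u(x-y)$ commute with $D$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}.}
{\em Step 1: $a\le-a^*$.} Choose $y$ with $W(y)=0$, and let $\phi=w/\|w\|_2$ and $\phi_\tau(x)=\tau\phi(\tau x)$. Since $\phi$ is optimal in \eqref{GN},
\[
F(T_y\phi_\tau)=\tau^2\Big(1+\frac a{a^*}\Big)\|\nabla\phi\|_2^2+o(1)\quad\text{as }\tau\to\infty .
\]
Thus $e(2,a)=-\infty$ for $a<-a^*$, and $e(2,-a^*)\le0$. A minimizer $u$ for $a=-a^*$ would give equality both in \eqref{GN} and in the diamagnetic inequality. By the Euler-Lagrange equation of \eqref{GN}, $|u|$ would be continuous, hence bounded away from zero on some disc. There $\eta=u/|u|$ satisfies $|Du|^2=|\nabla|u||^2+|u|^2|D\eta|^2$, so $\nabla\eta=ix^\perp\eta$. Taking the curl gives $2i\eta=0$, which is impossible.

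\smallskip
{\em Step 2: $W\equiv0$ and $a\ge0$.} The functions $\psi_m=(\pi m!)^{-1/2}(x_1+ix_2)^me^{-|x|^2/2}$ have unit mass and are annihilated by $D_1+iD_2$. By Stirling's formula,
\[
\|\psi_m\|_4^4\le\|\psi_m\|_\infty^2=\frac{m^me^{-m}}{\pi\,m!}\to0\quad\text{as }m\to\infty .
\]
Hence $e(2,a)=2$ by \eqref{dia}. This value is attained by $\psi_0$ if $a=0$, while for $a>0$ every function of unit mass has $F(u)>2$.

\smallskip
{\em Step 3: minimizers in $X$.} There remain case (i) with $a>-a^*$ and case (ii) with $-a^*<a<0$. Let $\tilde e$ be the infimum of $F$ over functions of unit mass in $X$. By \eqref{GN} and \eqref{dia}, a minimizing sequence $\{u_n\}$ is bounded in $X$. In case (i), $X$ embeds compactly in $L^2\cap L^4$, so $\tilde e$ is attained.

In case (ii) we have $\tilde e\le F(\psi_0)<2$, so $\liminf\|u_n\|_4>0$ by \eqref{dia}. Summing the inequality $\|f\|_{L^4(K)}^4\le C\|f\|_{L^2(K)}^2\|f\|_{H^1(K)}^2$ for $f=|u_n|$ over a tiling by unit squares $K$, we find squares $K_n$ with $\liminf\|u_n\|_{L^2(K_n)}>0$. After magnetic translations and along a subsequence, $u_n\to u\ne0$ weakly in $X$ and a.e. The Brezis-Lieb lemma \cite[Theorem 1.9]{LL} gives $\|u_n\|_q^q=\|u\|_q^q+\|u_n-u\|_q^q+o(1)$ for $q=2,4$, and so $F(u_n)=F(u)+F(u_n-u)+o(1)$. Since $a<0$,
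\begin{equation}\label{sub}
F(v)>\|v\|_2^2\,F\big(v/\|v\|_2\big)\ge\tilde e\,\|v\|_2^2\qquad\text{if }0<\|v\|_2<1 .
\end{equation}
Applying this to $u_n-u$, we get $F(u)\le\tilde e\|u\|_2^2$. By \eqref{sub} again, $\|u\|_2=1$, and $u$ attains $\tilde e$.

\smallskip
{\em Step 4: the minimizer $u$ of Step 3 lies in $\h$.} It solves $-D^2u+(W+a|u|^2)u=\mu u$ with $\mu=\tilde e+\frac a2\|u\|_4^4$, and $\mu<2$ in case (ii). So in both cases there are $\varepsilon\in(0,1)$ and $R$ with $\mu-W\le2-4\varepsilon$ for $|x|\ge R$. Enlarging $R$, we may assume by \eqref{GN} and \eqref{dia} that $|a|\,\|u\|_{L^4(|x|>R)}^2\|v\|_4^2\le\varepsilon\|Dv\|_2^2$ for all $v\in X$. Let $f=\min\{(|x|-R)^+,k\}$. Testing the equation with $f^2u$ yields the Agmon-type estimate
\[
1\ge\inte|\nabla f|^2|u|^2dx=\|D(fu)\|_2^2+\inte\big(W-\mu+a|u|^2\big)|fu|^2dx\ge2\varepsilon\|fu\|_2^2 .
\]
Letting $k\to\infty$ gives $|x|u\in L^2$. Hence $u\in\h$, and $u$ minimizes $e(2,a)$. \qed

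\section{The limit problem as $\Omega\searrow0$}

From now on $V$ satisfies $(V)$ and $a>-a^*$ is fixed. Adding a constant to $V$, we assume that $V\ge1$, so that $|x|^2\le CV(x)$. With the norm $\|u\|_\h^2:=\inte(|\nabla u|^2+V|u|^2)dx$, the space $\h$ embeds compactly in $L^q$ for $2\le q<\infty$, by Rellich's theorem and the growth of $V$.

Write $F_{\Omega,a}(u)=Q_\Omega(u)+\frac a2\|u\|_4^4$, and let $Q_\Omega(\cdot,\cdot)$ be the real symmetric bilinear form associated with the quadratic form $Q_\Omega$. Then
\begin{equation}\label{Q}
\big|Q_\Omega(u)-\|u\|_\h^2\big|\le\Omega\,\|xu\|_2\|\nabla u\|_2\le C\Omega\|u\|_\h^2 .
\end{equation}
A minimizer $u$ of $e(\Omega,a)$ satisfies, for all $\varphi\in\h$,
\begin{equation}\label{EL}
Q_\Omega(u,\varphi)+\re\inte\big(a|u|^2-\mu\big)u\bar\varphi\,dx=0,\qquad\text{where }\ \mu=e(\Omega,a)+\frac a2\|u\|_4^4 .
\end{equation}

If $u$ minimizes $e(a)$, then so does $u_0=|u|$. By elliptic regularity and the strong maximum principle, $u_0$ is a positive $C^2$ solution of
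\begin{equation}\label{EL0}
-\Delta u_0+(V-\mu_0+au_0^2)u_0=0,\qquad \mu_0=e(a)+\frac a2\|u_0\|_4^4 .
\end{equation}
The identity $|\nabla u|^2=|\nabla u_0|^2+u_0^2|\nabla(u/u_0)|^2$ then shows that $u/u_0$ is constant. Thus \emph{every minimizer of $e(a)$ is positive up to a constant phase.}

\begin{lem}\label{lem:lim}
Minimizers of $e(\Omega,a)$ exist for all small $\Omega\ge0$. Let $\Omega_n\to0$, and let $u_n$ minimize $e(\Omega_n,a)$ with multiplier $\mu_n$. Then, along a subsequence and up to a constant phase, $u_n\to u_0$ in $L^4$ and $\mu_n\to\mu_0$, where $u_0$ is a positive minimizer of $e(a)$ with multiplier $\mu_0$.
\end{lem}

\noindent{\bf Proof.} By \eqref{GN} and \eqref{Q},
\[
F_{\Omega,a}(u)\ge\big(\min\{1,1+a/a^*\}-C\Omega\big)\|u\|_\h^2\qquad\text{if }\|u\|_2=1 .
\]
For small $\Omega$ the form $Q_\Omega$ is nonnegative, hence weakly lower semicontinuous, and the compact embedding yields a minimizer. Since real functions do not feel the rotation, $e(\Omega_n,a)\le e(a)$. So $\{u_n\}$ is bounded in $\h$, and \eqref{Q} gives
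\[
e(a)\le F_{0,a}(u_n)=e(\Omega_n,a)+o(1)\le e(a)+o(1).
\]
A subsequence therefore converges, weakly in $\h$ and strongly in $L^2\cap L^4$, to a minimizer of $e(a)$. The multipliers converge by the formula in \eqref{EL}. \qed

\medskip
The next two lemmas describe the positive minimizers of $e(a)$. They take the place of the results that \cite{GLP} quotes from \cite{LSY,GWZZ}.

\begin{lem}\label{lem:rad}
Every positive minimizer $u_0$ of $e(a)$ is radial. If $a\ge0$, it is unique. If $a<0$, then $u_0'(r)<0$ for all $r>0$.
\end{lem}

\noindent{\bf Proof.} Let $a\ge0$, and let $u_1,u_2$ be positive minimizers. The function $u=(u_1+iu_2)/\sqrt2$ has unit mass and satisfies $|u|^4\le\frac12(u_1^4+u_2^4)$, so it is a minimizer too. Its phase is then constant, which forces $u_1=u_2$. Uniqueness implies radial symmetry.

Let $a<0$. Take an open half-plane $\Pi$ containing $0$, and let $\sigma$ be the reflection in $\partial\Pi$. Then $V\circ\sigma\ge V$ in $\Pi$. The inequality is strict somewhere: otherwise $V$ would be invariant under reflections in two distinct parallel lines, hence under a translation, although $V\to\infty$. Define
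\[
\tilde u:=\max\{u_0,u_0\circ\sigma\}\ \text{ in }\Pi,\qquad \tilde u:=\min\{u_0,u_0\circ\sigma\}\ \text{ in }\R^2\setminus\Pi .
\]
This only exchanges values at pairs of points $x,\sigma x$. It preserves the $L^2$ norm, the $L^4$ norm and the Dirichlet integral, while
\[
\inte V(u_0^2-\tilde u^2)\,dx=\int_\Pi(V\circ\sigma-V)(\tilde u^2-u_0^2)\,dx\ge0 .
\]
Hence $\tilde u$ is a positive minimizer, with the same multiplier by \eqref{EL0}, and the last integral is zero. In $\Pi$, the function $\tilde u-u_0$ is nonnegative, vanishes somewhere, and solves a linear equation $-\Delta z+c(x)z=0$ with $c$ continuous. By the strong maximum principle it vanishes identically, that is, $u_0\ge u_0\circ\sigma$ in $\Pi$.

Given $|x|<|y|$, take for $\Pi$ the set of points closer to $x$ than to $y$. We obtain $u_0(x)\ge u_0(y)$, so $u_0$ is radial and nonincreasing by continuity. Differentiating the radial form of \eqref{EL0}, we see that $h=-u_0'\ge0$ solves
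\begin{equation}\label{h}
-h''-\frac{h'}r+\Big(\frac1{r^2}+V-\mu_0+3au_0^2\Big)h=V'u_0\ge0\qquad\text{for }r>0 .
\end{equation}
Since $h\not\equiv0$, the strong maximum principle gives $h>0$. \qed

\begin{lem}\label{lem:uni}
For all but countably many $a\in(-a^*,0)$, the positive minimizer of $e(a)$ is unique.
\end{lem}

\noindent{\bf Proof.} As an infimum of affine functions, $e(\cdot)$ is concave, and so it is differentiable on $(-a^*,0)$ outside a countable set. Assume that $e'(a)$ exists and that $u_1\ne u_2$ are positive minimizers. The function $b\mapsto F_{0,b}(u_j)-e(b)\ge0$ vanishes at $b=a$, so $\|u_j\|_4^4=2e'(a)$. By \eqref{EL0}, $u_1$ and $u_2$ have the same multiplier $\mu_0$, and the radial function $z=u_1-u_2$ solves
\begin{equation}\label{z}
-\Delta z+\big[V-\mu_0+a(u_1^2+u_1u_2+u_2^2)\big]z=0 .
\end{equation}
Let $\varphi\in\h$ be real, of unit mass and $L^2$-orthogonal to $u_1$. Differentiating the energy twice along $u_1\cos t+\varphi\sin t$ at $t=0$ gives
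\begin{equation}\label{second}
\N_1(\varphi):=\inte\big[|\nabla\varphi|^2+(V-\mu_0+3au_1^2)\varphi^2\big]dx\ge0 .
\end{equation}

We claim that $\{r:z(r)>0\}$ is an interval. Otherwise there is $s>0$ with $z(s)\le0$ such that $\varphi_1=z^+\mathbf 1_{\{r<s\}}$ and $\varphi_2=z^+\mathbf 1_{\{r>s\}}$ are nonzero elements of $\h$. Testing \eqref{z} with $\varphi_j$ gives
\[
\N_1(\varphi_j)=a\inte(2u_1+u_2)(u_1-u_2)\varphi_j^2\,dx<0,\qquad j=1,2 .
\]
Since $\varphi_1$ and $\varphi_2$ live on disjoint sets, $\N_1$ is negative definite on their span. This span contains a nonzero function orthogonal to $u_1$, contrary to \eqref{second}. The claim follows, and by symmetry $\{r:z(r)<0\}$ is also an interval.

Both intervals are nonempty because $\|u_1\|_2=\|u_2\|_2$. After exchanging $u_1$ and $u_2$ if necessary, there is thus $s>0$ with $z\ge0$ for $r<s$ and $z\le0$ for $r>s$. As $u_1u_2$ is strictly decreasing by Lemma \ref{lem:rad},
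\[
\inte\big(u_1u_2-u_1(s)u_2(s)\big)(u_1^2-u_2^2)\,dx>0 .
\]
But this integral is zero. Indeed, $\inte(u_1^2-u_2^2)dx=0$, and testing the equation of each $u_j$ with the other gives $\inte u_1u_2(u_1^2-u_2^2)dx=0$. \qed

\section{Proof of Theorem \ref{thm2}}

In polar coordinates, let
\[
(Pu)(r):=\frac1{2\pi}\int_0^{2\pi}u(r,\theta)\,d\theta .
\]
Being an average of rotations, $P$ is a contraction on $\h$ and on $L^4$. To treat both signs of $a$ together, we put $\kappa:=\min\{a,3a\}$. The only fact we need about the linearized problem is the following.

\begin{lem}\label{lem:pos}
Let $u_0$ be a positive minimizer of $e(a)$, and set $U:=V-\mu_0+\kappa u_0^2$. Then
\[
\N(v):=\inte\big(|\nabla v|^2+U|v|^2\big)dx>0\qquad\text{for all }v\in\h\setminus\{0\}\text{ with }Pv=0 .
\]
\end{lem}

\noindent{\bf Proof.} Put $(h,g)=(u_0,\,u_0/r^2)$ if $a\ge0$, and $(h,g)=(-u_0',\,V'u_0)$ if $a<0$. By Lemma \ref{lem:rad}, \eqref{EL0} and \eqref{h}, these radial functions satisfy
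\[
-\Delta h+(r^{-2}+U)h=g,\qquad h>0,\qquad g\ge0,\qquad g\not\equiv0\qquad\text{in }\R^2\setminus\{0\}.
\]
Suppose first that $v\in C_c^\infty(\R^2\setminus\{0\})$ and $Pv=0$. On each circle we have Wirtinger's inequality $\int|\partial_\theta v|^2d\theta\ge\int|v|^2d\theta$. Using the identity $|\partial_rv|^2=h^2|\partial_r(v/h)|^2+h'\,\partial_r(|v|^2/h)$ and integrating by parts, we get
\begin{equation}\label{picone}
\N(v)\ge\inte\Big[|\partial_rv|^2+(r^{-2}+U)|v|^2\Big]dx=\inte\Big[h^2\Big|\partial_r\frac vh\Big|^2+\frac gh|v|^2\Big]dx .
\end{equation}
The space $C_c^\infty(\R^2\setminus\{0\})$ is dense in $\h$, since a point has zero capacity in the plane, and it is preserved by $I-P$. By Fatou's lemma, $\N(v)$ is therefore at least the last integral in \eqref{picone} for every $v\in\h$ with $Pv=0$. If that integral vanishes, its first term gives $v=h(r)c(\theta)$, and its second term gives $c=0$. \qed

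\medskip
\noindent{\bf Proof of Theorem \ref{thm2}.}
{\em Step 1: an inequality for the non-radial part.} Let $u$ minimize $e(\Omega,a)$ with multiplier $\mu$, and set
\[
p:=Pu,\qquad v:=u-p,\qquad \rho:=\tfrac12\big(|u|^2+|p|^2\big).
\]
Since $Pv=0$, the function $v$ is $L^2$-orthogonal to the radial functions $p$ and $|p|^2p$. Since $Q_\Omega$ is invariant under rotations, we also have $Q_\Omega(p,v)=Q_\Omega(p,Pv)=0$. Taking $\varphi=v$ in \eqref{EL} thus gives
\[
Q_\Omega(v)-\mu\|v\|_2^2+a\inte\re\big[(|u|^2u-|p|^2p)\bar v\big]dx=0 .
\]
Expanding both sides, one checks the pointwise identity
\[
\re\big[(|u|^2u-|p|^2p)\bar v\big]=\rho|v|^2+\tfrac12\big(|u|+|p|\big)^2\big(|u|-|p|\big)^2 .
\]
The right-hand side lies between $\rho|v|^2$ and $3\rho|v|^2$. For either sign of $a$, we conclude that
\begin{equation}\label{key}
Q_\Omega(v)+\inte(\kappa\rho-\mu)|v|^2dx\le0 .
\end{equation}

\smallskip
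{\em Step 2: all minimizers are radial for small $\Omega$.} Otherwise there are $\Omega_n\to0$ and minimizers $u_n$ of $e(\Omega_n,a)$ with $v_n=u_n-Pu_n\ne0$. By Lemma \ref{lem:lim}, we may assume that $u_n\to u_0>0$ in $L^4$ and $\mu_n\to\mu_0$. As $u_0$ is radial, also $Pu_n\to u_0$ in $L^4$, and so the corresponding $\rho_n$ converge to $u_0^2$ in $L^2$. Along a subsequence, $v_n/\|v_n\|_\h$ converges weakly in $\h$ and strongly in $L^2\cap L^4$ to some $\xi$ with $P\xi=0$ and $\|\xi\|_\h\le1$. Dividing \eqref{key} by $\|v_n\|_\h^2$ and using \eqref{Q}, we obtain in the limit
\[
1+\inte(\kappa u_0^2-\mu_0)|\xi|^2dx\le0 .
\]
Hence $\xi\ne0$ and $\N(\xi)\le0$, which contradicts Lemma \ref{lem:pos}.

\smallskip
{\em Step 3: conclusion.} By Lemma \ref{lem:lim} and Step 2, there is $\delta>0$ such that for $0\le\Omega<\delta$ minimizers of $e(\Omega,a)$ exist and are all radial. Since $F_{\Omega,a}=F_{0,a}$ on radial functions, $e(\Omega,a)$ and $e(a)$ have the same value and the same minimizers. These are positive up to a constant phase, as shown after \eqref{EL0}. This proves (i), and (ii) follows from Lemmas \ref{lem:rad} and \ref{lem:uni}. \qed

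\end{document}
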